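\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{A shorter proof that indecomposables live in all smaller lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bongartz proved that the lengths of the indecomposable modules over a finite dimensional algebra over an algebraically closed field form an interval. Most of his proof is a case analysis that produces good coverings for algebras with a zigzag. We replace it by a direct construction: a zigzag gives indecomposables of every length, and their indecomposability follows from the triangular shape of one matrix. The same construction settles the non-distributive case. Coverings are needed only for zigzag-free algebras, where the required results are classical.
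\end{abstract}

\section*{Introduction}

The subject of this note is the following result of Bongartz \cite{Gaps}.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field and $A$ a finite dimensional $k$-algebra. If $A$ has an indecomposable module of length $n\geq 2$, then it has an indecomposable module of length $n-1$.
\end{theorem}

The representation-finite case has been known since 1984 \cite{Ext}. So the task is to find indecomposables of every length over a minimal representation-infinite algebra, that is, a representation-infinite algebra whose proper quotients are representation-finite. In \cite{Gaps} these algebras are divided into three classes. For the non-distributive ones there is an explicit construction. For the distributive ones without a zigzag, the covering theory of the 1980s applies.

The difficulty lies in the third class, the distributive algebras with a zigzag. For these, \cite{Gaps} proves a new covering theorem, by following a minimal periodic zigzag through several dozen cleaving diagrams. Its introduction reports that no direct proof was found, because cleaving does not control the dimensions of the indecomposables that it yields. Ringel \cite{Acc} reworked the non-distributive case and referred to \cite{Gaps} for the rest. The later accounts known to us \cite{Survey,Minimal} also rest on that covering theorem.

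We give a direct proof, which treats the first and the third class together. It uses the notion of a system of monomials, defined in section 1.1. A multiplicative basis provides such a system, and so does a pair of elements that violates distributivity.

\begin{theorem}\label{zig}
Let $A$ be a basic algebra with a system of monomials that contains a zigzag. Then $A$ has an indecomposable module of every positive dimension.
\end{theorem}

The proof is linear algebra and quotes no result. The zigzag need not be periodic or minimal, and $A$ need not be minimal representation-infinite.

Following \cite{Acc}, call a module \emph{accessible} if it is simple, or if it is indecomposable and has an accessible submodule or quotient whose length is smaller by one. Our modules are accessible by construction, so that Ringel's refinement of theorem \ref{main} is obtained as well.

\begin{corollary}\label{acc}
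In the situation of theorem \ref{main}, every length of an indecomposable module is the length of an accessible module.
\end{corollary}

The remaining ingredients of theorem \ref{main} are listed in section 2.2. They date from 1981--1992, and all of them are used in \cite{Gaps} too. Some are deep, notably the theorem on multiplicative bases, and we do not simplify them. What disappears is the part that was new in \cite{Gaps}: its sections 1 and 2 and the proof of its covering theorem. That theorem is neither used nor reproved here. For zigzag-free algebras we keep the argument of \cite[section 3.2]{Gaps}.

Several ideas in section 1 have predecessors. Filling the gaps between Kronecker-like modules alternately by quotients and by submodules is the method of \cite[section 1]{Gaps} and \cite{Acc}. For a zigzag with only two labels, both annihilated by the radical, our modules $M_n$ are essentially Ringel's modules $M(n),R(n),W(n)$. The linear forms in a system of monomials play the part of the retraction in the cleaving technique of Bautista, Larri\'on and Salmer\'on (see \cite{BGRS} and \cite[13.8]{GR}). Moving a matrix entry along equally labelled edges is familiar from maps between string modules \cite{CB}. The new point is proposition \ref{key}, where the labels may divide one another and need not be annihilated by the radical.

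Section 1 constructs the modules of a zigzag and proves that they are indecomposable. Section 2 explains where zigzags come from and states the quoted results. Section 3 puts the pieces together.

Algebras and modules are of finite dimension over $k$, modules are left modules, and $D$ is the $k$-dual. For a basic algebra, length and dimension agree.

\section{The modules of a zigzag}

\subsection{Monomials and zigzags}

Let $A$ be basic with radical $J$. We fix a complete set of primitive orthogonal idempotents, and the letters $e,f$ always denote members of this set. Thus $A=\bigoplus_e ke\oplus J$. Let $\varepsilon_e(c)$ be the coefficient of $e$ in $c\in A$.

A \emph{system of monomials} is a subset $\Lambda$ of $J$ together with a linear form $a^*:A\to k$ for each $a\in\Lambda$. We require that each $a$ lies in some $fAe$, that $a^*(c)=a^*(fce)$ for all $c\in A$, and that for all $a,b\in\Lambda$:
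\begin{itemize}
\item[(M1)] $a^*(a)=1$, and $a^*(b)=0$ if $b\neq a$.
\item[(M2)] If $a^*(Jb)\neq0$, then $a\in Jb$. If $a^*(bJ)\neq 0$, then $a\in bJ$.
\end{itemize}

\begin{lemma}\label{mono}
Let $a,b\in\Lambda$ with $a\in fAe$.
\begin{enumerate}
\item $a^*(ca)=\varepsilon_f(c)$ and $a^*(ac)=\varepsilon_e(c)$ for all $c\in A$.
\item $a^*(Ab)\neq0$ iff $a\in Ab$, and $a^*(bA)\neq 0$ iff $a\in bA$.
\item If $Aa=Ab$ or $aA=bA$, then $a=b$.
\end{enumerate}
\end{lemma}

Proof: By symmetry we consider only multiplication from the left. As $J$ is nilpotent and $a\neq 0$, we have $a\notin Ja$. So $a^*(Ja)=0$, which gives a). Since $Ab=kb+Jb$, the inequality $a^*(Ab)\neq 0$ forces $a=b$ or $a\in Jb$. This gives b), the converse being clear from $a^*(a)=1$. It also shows that $Aa=Ab$ with $a\neq b$ would imply $a\in Jb$ and $b\in Ja$, hence $a\in Ja$. \hfill$\Box$

\medskip
Consider the line with vertices $0,1,2,\ldots$, where consecutive vertices are joined by an edge. Call the vertices alternately \emph{peaks} and \emph{valleys}; the vertex $0$ may be of either kind. The letters $x,x'$ stand for peaks and $y,y'$ for valleys. If $0$ is a valley, the picture is
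\[
0\xleftarrow{\ a_1\ }1\xrightarrow{\ a_2\ }2\xleftarrow{\ a_3\ }3\xrightarrow{\ a_4\ }4\xleftarrow{\ a_5\ }\cdots .
\]
A \emph{zigzag} in $\Lambda$ assigns to each vertex $i$ one of our idempotents $e_i$, and to each edge $\{i-1,i\}$ a \emph{label} $a_i\in\Lambda$, subject to three conditions:
\begin{itemize}
\item[(Z1)] The label $a_{yx}$ of an edge $\{x,y\}$ lies in $e_yAe_x$.
\item[(Z2)] If $i\geq1$ is a peak, neither of $Aa_i$ and $Aa_{i+1}$ contains the other.
\item[(Z3)] If $i\geq1$ is a valley, neither of $a_iA$ and $a_{i+1}A$ contains the other.
\end{itemize}
The \emph{labels at $i$} are $a_i$ and $a_{i+1}$, or just $a_1$ if $i=0$. Note that $a_i\neq a_{i+1}$. Apart from this, labels and idempotents may be repeated. We put $a_{yx}^*=0$ if $x$ and $y$ are not neighbours, and we write $\varepsilon_i$ for $\varepsilon_{e_i}$.

All these notions are self-dual: the same data form a zigzag for $A^{op}$, with peaks and valleys exchanged.

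\subsection{The modules $M_n$}

Fix a zigzag. For $n\geq1$ consider the left module $P_n$, the right module $Q_n$ and the bilinear form given by
\[
P_n=\bigoplus_{x\leq n}Ae_x,\qquad Q_n=\bigoplus_{y\leq n}e_yA,\qquad
\langle (d_y),(c_x)\rangle=\sum_{x,y\leq n}a_{yx}^*(d_yc_x).
\]
We have $\langle qc,p\rangle=\langle q,cp\rangle$ for $c\in A$. Hence the orthogonal space $Q_n^\perp$ is a submodule of $P_n$, and we define
\[
M_n=P_n/Q_n^\perp .
\]
The dual $DM_n\simeq Q_n/P_n^\perp$ is the module that the same construction yields for $A^{op}$. If $n$ is a peak, then $P_{n+1}=P_n$ and $Q_{n+1}\supset Q_n$, so there is a canonical surjection $M_{n+1}\to M_n$.

Let $m_x\in M_n$ be the class of the generator $e_x$ of the summand with index $x$. Let $\xi_y:M_n\to k$ be induced by pairing with the generator $e_y$ of the summand with index $y$. Then
\begin{equation}\label{pair}
\xi_y(cm_x)=a_{yx}^*(c)\qquad\text{for all }c\in A.
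\end{equation}
The $m_x$ generate $M_n$, and an element $z\in M_n$ is zero iff $\xi_y(Az)=0$ for all $y\leq n$. The next lemma supplies elements at the valleys and forms at the peaks.

\begin{lemma}\label{string}
There are elements $m_y\in M_n$ and linear forms $\xi_x$ on $M_n$, for $x,y\leq n$, with the following properties.
\begin{enumerate}
\item If an edge $\{x,y\}$ inside $[0,n]$ has the label $a$, then $am_x=m_y$, and $\xi_y(az)=\xi_x(z)$ for all $z\in M_n$.
\item $\xi_x(cm_{x'})=\delta_{xx'}\varepsilon_x(c)$ for all $c\in A$ and $x,x'\leq n$.
\end{enumerate}
\end{lemma}

Proof: Let $a=a_{yx}$. For $x',y'\leq n$ and $c\in A$ we have
\[
\xi_{y'}(cam_x)=a^*_{y'x}(ca)=\delta_{yy'}\varepsilon_y(c),\qquad
\xi_y(acm_{x'})=a^*_{yx'}(ac)=\delta_{xx'}\varepsilon_x(c).
\]
For $y'=y$ and for $x'=x$ this is lemma \ref{mono} a). For the other neighbour $y'$ of $x$ it follows from (Z2) and lemma \ref{mono} b), and for the other neighbour $x'$ of $y$ from (Z3) and lemma \ref{mono} b). In the remaining cases the form $a^*_{y'x}$ or $a^*_{yx'}$ is zero.

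By the first formula, $am_x$ depends only on $y$. By the second, the form $z\mapsto\xi_y(az)$ depends only on $x$. Since every vertex in $[0,n]$ lies on an edge inside $[0,n]$, this defines $m_y$ and $\xi_x$, and both assertions hold. \hfill$\Box$

\subsection{Endomorphisms are triangular on the top}

\begin{proposition}\label{key}
Let $n\geq1$ be a peak, and let $M_{n+1}\to Z\to M_n$ be a factorization of the canonical surjection into two surjections. Then $Z$ is indecomposable.
\end{proposition}

Proof: For $i\leq n$ we push the element $m_i$ from $M_{n+1}$ to $Z$, and we pull the form $\xi_i$ back from $M_n$ to $Z$. Then (\ref{pair}) and both parts of lemma \ref{string} hold in $Z$. The $m_x$ generate $Z$. By lemma \ref{string} b), their classes are a basis of $Z/JZ$, and the $\xi_x$ induce the dual basis.

Let $\phi$ be an endomorphism of $Z$. For two vertices $i,j\leq n$ of the same kind put
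\[
\phi_{ji}=\xi_j(\phi m_i),
\]
and draw an arrow $i\to j$ if $i\neq j$ and $\phi_{ji}\neq0$. The entries indexed by peaks form the matrix of $\phi$ on $Z/JZ$. We need three rules, which all come from lemma \ref{string} a).

\medskip\noindent
(A) \emph{If the edges $\{x,y\}$ and $\{x',y'\}$ inside $[0,n]$ have the same label, then $\phi_{y'y}=\phi_{x'x}$.}

Indeed, if $a$ is the label, then $\xi_{y'}(\phi(am_x))=\xi_{y'}(a\phi m_x)=\xi_{x'}(\phi m_x)$.

\medskip\noindent
(B) \emph{If $x\to x'$, and $b$ labels an edge $\{x',y'\}$ inside $[0,n]$, then $Ab$ contains a label at $x$.}

We have $0\neq\phi_{x'x}=\xi_{y'}(\phi(bm_x))$. So $bm_x$ is non-zero in $Z$, hence also in $M_{n+1}$. By (\ref{pair}) there is a valley $y\leq n+1$ with $a^*_{yx}(Ab)\neq0$, and lemma \ref{mono} b) gives $a_{yx}\in Ab$.

\medskip\noindent
(C) \emph{If $y\to y'$, and $b$ labels an edge $\{x,y\}$ inside $[0,n]$, then $bA$ contains a label at $y'$.}

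We have $0\neq\phi_{y'y}=\xi_{y'}(b\phi m_x)$, so that $\xi_{y'}(bZ)\neq 0$. By (\ref{pair}) there is a peak $x'$ with $a^*_{y'x'}(bA)\neq0$, and lemma \ref{mono} b) gives $a_{y'x'}\in bA$.

\medskip
We claim that the arrows form no oriented cycle. Otherwise, among all oriented cycles without repeated vertices, whether of peaks or of valleys, choose one whose largest vertex $t$ is as small as possible. The cycle has $r\geq2$ vertices, and those other than $t$ are at most $t-2$. Let $b_0=a_t$ be the label of $\{t-1,t\}$.

If the cycle consists of peaks, list its vertices as $t=i_0,i_1,\ldots,i_r=t$, going against the arrows. Starting from $b_0$, rule (B) produces labels $b_s$ at $i_s$ with
\[
Ab_0\supseteq Ab_1\supseteq\cdots\supseteq Ab_r .
\]
The rule applies at each step, because $\{t-1,t\}$ and all edges at $i_1,\ldots,i_{r-1}$ lie inside $[0,n]$. The last label $b_r$ is $a_t$ or $a_{t+1}$, and (Z2) excludes $a_{t+1}$. Thus all these left ideals are equal, and $b_s=b_0$ for all $s$ by lemma \ref{mono} c).

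If the cycle consists of valleys, list its vertices going along the arrows. Rule (C) produces labels with $b_0A\supseteq\cdots\supseteq b_rA$, and (Z3) leads to the same conclusion.

So in both cases every vertex of the cycle lies on an edge labelled $b_0$. Move each vertex to the other end of that edge. Then $t$ goes to $t-1$, and no vertex goes beyond $t-1$. Different vertices remain different, since two edges that meet have different labels. By (A) the new vertices again form an oriented cycle. Its largest vertex is $t-1$, contrary to the choice of $t$. The claim is proved.

Consequently the peaks can be ordered so that the matrix of $\phi$ on $Z/JZ$ is triangular. Rule (A), applied to one edge taken twice, shows that all $\phi_{ii}$ are equal to one scalar $\lambda$. Hence a power of $\phi-\lambda$ maps $Z$ into $JZ$, and $\phi-\lambda$ is nilpotent. Thus every endomorphism of the non-zero module $Z$ is nilpotent or invertible. \hfill$\Box$

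\section{On zigzags in minimal representation-infinite algebras}

\subsection{The non-distributive case}

The radical filtration of the $fAf$-$eAe$-bimodule $fAe$ is given by $R^0=fAe$ and $R^{l+1}=fJf\,R^l+R^l\,eJe$. A basic algebra is \emph{distributive} if $\dim R^l/R^{l+1}\leq1$ for all $e,f,l$. This is equivalent to the distributivity of its lattice of ideals; see \cite[13.2]{GR} or \cite[proposition 1]{Minimal}.

\begin{lemma}\label{nondis}
A basic algebra that is not distributive has a system of monomials containing a zigzag.
\end{lemma}

Proof: Choose $e,f,l$ and elements $v,w\in R^l$ that are linearly independent modulo $R^{l+1}$. They belong to $J$, because $e\neq f$ or $l\geq1$. Take linear forms $v^*,w^*$ on $fAe$ that vanish on $R^{l+1}$ and satisfy (M1) for $\Lambda=\{v,w\}$, and extend them to $A$ by means of $c\mapsto fce$. Both forms vanish on $Jv,Jw,vJ,wJ$, so (M2) holds. Moreover $w^*$ vanishes on $Av+vA$, and $v^*$ on $Aw+wA$. Hence $v,w,v,w,\ldots$ is a zigzag, with $e$ at the peaks and $f$ at the valleys. \hfill$\Box$

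\subsection{Reminder on ray categories and coverings}

A basic distributive algebra $A$ has a \emph{ray category} $P$ \cite[13.4]{GR}. This is a finite category with zero morphisms, whose objects are our idempotents and in which all sufficiently long products of non-identities vanish. A cocycle $\gamma$ on $P$ with values in $k^\times$ defines the \emph{twisted linearization} $k^\gamma(P)$. This algebra has the non-zero morphisms of $P$ as a basis. The product of $a$ and $b$ is $\gamma(a,b)\,a\circ b$ if the composite is defined and non-zero, and it is $0$ otherwise. For the trivial cocycle one writes $k(P)$.

A \emph{zigzag in $P$} \cite[13.9]{GR} is an infinite sequence of morphisms $a_1,a_2,\ldots$ satisfying the following two conditions.
\begin{itemize}
\item For odd $i$, the morphisms $a_i,a_{i+1}$ have the same domain, and neither is obtained from the other by composing on the left.
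\item For even $i$, they have the same codomain, and neither is obtained from the other by composing on the right.
\end{itemize}
In particular, no $a_i$ is zero or an identity.

\begin{lemma}\label{ray}
If $P$ contains a zigzag, then $k^\gamma(P)$ has a system of monomials containing a zigzag.
\end{lemma}

Proof: Write $A=k^\gamma(P)$. Let $\Lambda$ consist of the non-zero morphisms other than the identities, and let $a^*$ be the coefficient of $a$. Then $\Lambda$ is a basis of $J$, and (M1) is clear. The spaces $Jb$ and $bJ$ are spanned by subsets of $\Lambda$, which gives (M2). Finally, $a\in Ab$ holds iff $a=c\circ b$ for some morphism $c$, and similarly for $bA$. So a zigzag in $P$ is a zigzag in $\Lambda$. \hfill$\Box$

\medskip
A locally bounded $k$-category is \emph{interval-finite} if its quiver has no oriented cycles and only finitely many paths between any two points. A full subcategory is \emph{convex} if it contains every path whose end points it contains. In an interval-finite category, any finite set of objects lies in a finite convex subcategory. The modules over a convex subcategory are identified, through extension by zero, with the modules supported in it. The category is \emph{locally representation-finite} if each object lies in the support of only finitely many indecomposables, up to isomorphism.

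These are the results that we quote.

\begin{itemize}
\item[(Q1)] Over a representation-finite algebra, every non-simple indecomposable has an indecomposable submodule or quotient whose length is smaller by one \cite{Ext}.

\item[(Q2)] A basic distributive minimal representation-infinite algebra with ray category $P$ is isomorphic to $k^\gamma(P)$ for some cocycle $\gamma$. See \cite[13.17]{GR}, which is based on \cite{BGRS} and \cite{Standard}.

\item[(Q3)] Let $P$ be a finite connected ray category without a zigzag, and let $\tilde P$ be its universal cover. Then $H^2(P,k^\times)=0$, so that $k^\gamma(P)\simeq k(P)$ for all $\gamma$. The group of the Galois covering $k(\tilde P)\to k(P)$ is free, and $k(\tilde P)$ is interval-finite (\cite{Fischbacher}, \cite[14.2]{GR}). Every connected finite convex subcategory of $k(\tilde P)$ has a preprojective component in its Auslander--Reiten quiver (\cite[2.3]{BrG}, \cite[2.3 and 2.5]{Criterion}, \cite{BL}).

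\item[(Q4)] Let $R\to A$ be a Galois covering with a free group, where $R$ is locally bounded. The push-down functor is exact and preserves dimension and indecomposability. If $R$ is locally representation-finite, then $A$ is representation-finite (\cite{Cover}, \cite[14.4]{GR}).

\item[(Q5)] A connected representation-infinite algebra with a preprojective component has a tame concealed quotient. The Euler form $q$ of a tame concealed algebra is positive semidefinite and integral. It takes the value $1$ on the unit vectors and the value $0$ on some non-zero vector $\delta\geq0$. The dimension vectors of the indecomposables are the non-zero integral vectors $d\geq 0$ with $q(d)\leq1$ \cite[4.3]{Tame}.
\end{itemize}

\subsection{The zigzag-free case}

This subsection follows \cite[section 3.2]{Gaps}. We include it for completeness.

\begin{lemma}\label{tame}
A basic tame concealed algebra has indecomposables of every positive dimension.
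\end{lemma}

Proof: Put $(d,d')=q(d+d')-q(d)-q(d')$, and let $u_i$ be the unit vectors. Suppose that $d\geq0$ is non-zero and $q(d)\in\{0,1\}$. From $\sum_i d_i(d,u_i)=2q(d)$ we get an index $i$ with $d_i>0$ and $(d,u_i)\geq q(d)$. Then
\[
q(d-u_i)=q(d)+1-(d,u_i)\leq1 .
\]
Starting from arbitrarily large multiples of $\delta$, we can therefore descend one step at a time through dimension vectors of indecomposables. \hfill$\Box$

\begin{proposition}\label{free}
Let $P$ be a finite connected ray category without a zigzag. If $A=k^\gamma(P)$ is representation-infinite, it has indecomposables of every positive dimension.
\end{proposition}

Proof: By (Q3) and (Q4) it suffices to find such modules over $R=k(\tilde P)$. If $R$ has a representation-infinite finite convex subcategory, it has a connected one. That subcategory has a tame concealed quotient by (Q3) and (Q5), and lemma \ref{tame} applies.

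Now suppose that all finite convex subcategories are representation-finite. Assume that the dimensions of the indecomposable $R$-modules are bounded. Their supports are connected and the quiver of $R$ is locally finite. So the indecomposables that are non-zero at a given object are all supported in one finite set, hence in one finite convex subcategory. Thus $R$ is locally representation-finite, and (Q4) contradicts the hypothesis on $A$.

So there are indecomposables of arbitrarily large dimension. Each of them is a module over a representation-finite convex subcategory, and (Q1) provides indecomposables of all smaller positive dimensions. \hfill$\Box$

\section{The proofs of the main results}

\subsection{The proof of theorem \ref{zig}}

The module $M_1$ has a simple top. Its non-zero quotients are therefore indecomposable, and they have the dimensions $1,\ldots,\dim M_1$.

Let $n\geq1$. If $n$ is a peak, divide $M_{n+1}$ by the terms of a composition series of the kernel of $M_{n+1}\to M_n$. By proposition \ref{key} this gives indecomposables of all dimensions from $\dim M_n$ to $\dim M_{n+1}$. If $n$ is a valley, it is a peak for $A^{op}$. We apply the same argument to $DM_{n+1}\to DM_n$ and dualize.

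By lemma \ref{string} b), the top of $M_n$ has one basis vector for each peak in $[0,n]$. So $\dim M_n$ is unbounded, and every positive dimension occurs. \hfill$\Box$

\subsection{The proof of theorem \ref{main}}

Morita equivalence preserves lengths, so we may assume that $A$ is basic. If $A$ is representation-finite, we use (Q1). Otherwise we show that all positive dimensions occur. For this we may replace $A$ by a representation-infinite quotient of least dimension. Then $A$ is minimal representation-infinite, and in particular connected.

If $A$ is not distributive, lemma \ref{nondis} and theorem \ref{zig} apply. If $A$ is distributive, then $A\simeq k^\gamma(P)$ by (Q2). When $P$ contains a zigzag, we conclude by lemma \ref{ray} and theorem \ref{zig}. When it does not, we conclude by proposition \ref{free}. \hfill$\Box$

\subsection{The proof of corollary \ref{acc}}

The modules in section 3.1 form a sequence of indecomposables that begins with a simple module. Each is a maximal submodule of the next one, or a quotient of it by a simple submodule. Hence all of them are accessible.

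Over a representation-finite algebra all indecomposables are accessible by (Q1). The same holds over a tame concealed algebra by \cite[section 6]{Deg}, a result that was not needed for theorem \ref{main}. The functors used in sections 2.3 and 3.2 are exact and preserve length and indecomposability. So they preserve accessibility, and every module produced in the proof of theorem \ref{main} is accessible. \hfill$\Box$

\end{document}
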